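\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\ta}{\mathsf{ta}}
\newcommand{\sbn}{\mathsf{sb}}
\newcommand{\la}{\mathsf{la}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\gd}{\mathsf{gd}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\bg}{\mathsf{big}}
\newcommand{\lin}{\mathsf{line}}

\title{\textbf{The Colin de Verdi\`ere number $\nu$ of a bounded degree graph\\ is governed by its torsos}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The mixed search number against an agile and visible fugitive is known to equal the \emph{largeur d'arborescence}, which Colin de Verdi\`ere introduced as an upper bound on his spectral invariant $\nu$. This bound can be quadratically off, already for cubic graphs. We identify the width parameter that $\nu$ does measure. The \emph{tree-area} of a graph is the least $s$ for which it has a tree-decomposition where every torso has at most $s$ vertices and edges in total. We prove that if $G$ has $n$ vertices and maximum degree $n^{o(1)}$, then $\nu(G)^2$ equals the tree-area of $G$ up to a factor $n^{o(1)}$. Up to such a factor, $\nu(G)$ is also the maximum order of a bramble with at most $n$ elements, and it can be computed in polynomial time. The proof replaces small well-linked parts of the graph by cliques without increasing $\nu$, and uses these cliques to turn congested routings into disjoint ones.
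\end{abstract}

\section{Introduction}

Search games give an operational meaning to width parameters. The winning strategies of the searchers are described by decompositions of the graph, and those of the fugitive by a dual obstruction. In the theorem of Seymour and Thomas~\cite{ST}, these are tree-decompositions and brambles. Mescoff, Paul and Thilikos~\cite{MPT} proved the corresponding theorem for the mixed search game against an agile and visible fugitive. There the search number of a graph $G$ is its \emph{largeur d'arborescence} $\la(G)$, the least $k$ such that $G$ is a minor of $T\Box K_k$ for some tree $T$. It differs from the treewidth $\tw(G)$ by at most one.

The parameter $\la$ has a spectral origin. Colin de Verdi\`ere~\cite{CdV} introduced it in order to bound the invariant $\nu(G)$, the largest multiplicity that the least eigenvalue of a symmetric matrix with graph $G$ can have in a stable way. This invariant also determines the dimension of super stable tensegrities~\cite{OT}, and it is a lower bound on the rank needed to solve semidefinite programs with a given sparsity pattern~\cite{LV}. The graphs with $\nu\le k$ are characterized by their excluded minors for $k\le 3$~\cite{CdV,Kotlov,vdH}. For large values we know of no combinatorial description of $\nu$, not even an approximate one for cubic graphs.

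There are two classical upper bounds, $\nu(G)\le\la(G)$ and $\binom{\nu(G)+1}{2}\le |V(G)|+|E(G)|$. In sparse graphs, the known lower bounds come from minors such as cliques and grids. Up to polylogarithmic factors, the excluded grid theorem of Chuzhoy and Tan~\cite{CT} gives $\nu\ge\la^{1/9}$, and a recent preprint of Hajiaghayi~\cite{Haj} gives $\nu\ge\la^{1/6}$. No bound of this form can determine $\nu$: square grids have $\nu=\Theta(\la)$, whereas cubic expanders have $\nu=O(\sqrt{\la})$.

\paragraph{Our results.} We measure a tree-decomposition by the number of vertices \emph{and edges} of its torsos, and call the resulting parameter the \emph{tree-area} $\ta(G)$. Every graph satisfies $\binom{\nu(G)+1}{2}\le\ta(G)$. Our main result (Theorem~\ref{th_main}) is the converse. If $G$ has $n$ vertices and maximum degree $\Delta$, then
$$\ta(G)\le \Delta^{O(1)}\,2^{O(\sqrt{\log n\log\log n})}\cdot\nu(G)^2 .$$
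Thus a bounded degree graph is obtained by clique-sums and edge deletions from graphs with $n^{o(1)}\nu(G)^2$ edges: having few edges and taking clique-sums are the only reasons for $\nu$ to be small. We also give the dual obstruction. Up to a factor polynomial in $\Delta\log n$, the square root of the tree-area is the maximum order of a bramble with at most $n$ elements, and it can be computed in polynomial time. So, while $\la$ accounts for all escape strategies of the fugitive, $\nu$ accounts for those given by a short list of connected sets. Grohe and Marx~\cite{GM} showed that the best order of a bramble of polynomial size ranges from about $\sqrt{\tw}$ to about $\tw$. Our theorem locates it in this range for each bounded degree graph.

Large tree-area yields a large clique model whose branch sets overlap. The difficulty is that the overlaps cannot be removed by rerouting, as planar grids show. We prove that a well-linked part of a graph can be replaced by a clique on a few of its vertices without increasing $\nu$. This operation has a polynomial loss, so we apply it at a small scale only, but everywhere in the graph. We arrive at the line graph of a highly edge-connected multigraph, where disjoint routing is possible.

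Several ingredients are adapted from earlier work. The clique replacement combines a rooted version of the meshes of Diestel, Jensen, Gorbunov and Thomassen~\cite{DJGT} with a sequential generic choice of vectors, as in orthogonal representations~\cite{LSS} and in linear network coding~\cite{KM}. The contraction of small well-linked sets follows Chuzhoy~\cite{Chuzhoy}. That high edge-connectivity permits routing without congestion is an idea of Rao and Zhou~\cite{RZ}, and we implement it with the expander hierarchy of Goranci, R\"acke, Saranurak and Tan~\cite{GRST}.

\section{Preliminaries}

\subsection{Basic concepts}

Graphs are finite and simple. Multigraphs may have parallel edges but no loops, and contracting a vertex set keeps parallel edges. For a multigraph $J$ and $A\subseteq V(J)$, we write $\overline A=V(J)\setminus A$, and $\partial_JA$ (or $\partial A$) for the set of edges with exactly one end in $A$. The number of edges between disjoint sets $A$ and $B$ is $e(A,B)$. For a function $f$ we write $f(A)=\sum_{v\in A}f(v)$. The line graph of $J$ is $\lin(J)$. A \emph{$K_h$-model} consists of $h$ disjoint, pairwise adjacent, connected vertex sets, called its \emph{branch sets}. The \emph{congestion} of a flow is the largest amount that it puts on an edge.

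Throughout the paper $n\ge4$ is an integer and all multigraphs have at most $n$ vertices. Logarithms are binary, and we set
$$L=\lceil\log n\rceil\qquad\text{and}\qquad\Lambda=2^{\sqrt{L\log L}}.$$
Note that $L\le\Lambda=n^{o(1)}$. All constants hidden in asymptotic notation are absolute.

\subsection{The Colin de Verdi\`ere number $\nu$}

\begin{definition}[\cite{CdV}]
A \emph{witness} for a graph $G$ is a real symmetric positive semidefinite matrix $M$, indexed by $V(G)$, such that:
\begin{enumerate}
\item[\emph{(\textsf{W1})}] for distinct vertices $u$ and $v$, $M_{uv}\neq0$ if and only if $uv\in E(G)$;
\item[\emph{(\textsf{W2})}] if $X$ is symmetric, $MX=0$, and $X_{uv}=0$ whenever $u=v$ or $uv\in E(G)$, then $X=0$.
\end{enumerate}
The number $\nu(G)$ is the maximum dimension of the kernel of a witness for $G$.
\end{definition}

Condition (\textsf{W2}) is the \emph{strong Arnold property}. For a multigraph, $\nu$ refers to the underlying graph. We use the following facts from~\cite{CdV}: $\nu$ does not increase under taking minors, $\nu(G)\ge1$, and $\nu(K_h)=h-1$ for $h\ge2$.

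\subsection{Tree-area and small brambles}

Let $(T,\chi)$ be a tree-decomposition of $G$. The \emph{adhesion set} of an edge $tt'$ of $T$ is $\chi(t)\cap\chi(t')$. The \emph{sides} of $tt'$ are the unions of the bags in the two components of $T-tt'$. The \emph{torso} of a node $t$ is obtained from $G[\chi(t)]$ by turning the adhesion set of each edge at $t$ into a clique.

\begin{definition}[Tree-area]
The \emph{area} of a tree-decomposition is the maximum of $|V(J)|+|E(J)|$ over its torsos $J$. The \emph{tree-area} $\ta(G)$ is the minimum area of a tree-decomposition of $G$.
\end{definition}

Clearly $\ta(G)\le\binom{\tw(G)+2}{2}$ and $\ta(G)\le|V(G)|+|E(G)|$. A long chain of cubic expanders joined by bridges shows that $\ta(G)$ can be much smaller than both.

Two vertex sets \emph{touch} if they intersect or are adjacent. A \emph{bramble} is a family of pairwise touching connected sets, and its \emph{order} is the least size of a set that meets all of them. We denote by $\sbn(G)$ the maximum order of a bramble of $G$ with at most $|V(G)|$ elements.

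\subsection{Spread weights}

The following isoperimetric condition is what we carry from one graph to the next in the proof.

\begin{definition}[Spread weight]
A \emph{spread weight} of a multigraph $J$ is a function $f:V(J)\to[0,1]$ such that $\min\{f(A),f(\overline A)\}\le|\partial A|^2$ for every $A\subseteq V(J)$. Its \emph{total} is $f(V(J))$.
\end{definition}

\begin{observation}\label{obs_push}
Let $f$ be a spread weight of $J$, let $\pi:V(J)\to V(J')$, and let $\rho\ge1$. Suppose that $f(\pi^{-1}(v))\le\rho$ for every $v\in V(J')$, and that $|\partial_J\pi^{-1}(A)|\le\rho|\partial_{J'}A|$ for every $A\subseteq V(J')$. Then $v\mapsto f(\pi^{-1}(v))/\rho^2$ is a spread weight of $J'$.
\end{observation}

In the next lemma, the edges of the grid $F$ are demands to be routed later. They need not be edges of $J$.

\begin{lemma}\label{lem_grid}
Let $J$ have a spread weight $f$ of total $a$, let $1\le\lambda\le\sqrt a$, and fix a linear order of $V(J)$. There is a $\sigma\times\sigma$ grid $F$ with $V(F)\subseteq V(J)$ and $\sigma\ge\sqrt a/(2\lambda)$ such that every interval $S$ of the order is left by at most $96(1+|\partial_JS|/\lambda)$ edges of $F$.
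\end{lemma}
\begin{proof}
Let $\sigma$ be the largest power of two with $\sigma\lambda\le\sqrt a$. Number the grid vertices $0,\dots,\sigma^2-1$ recursively by quadrants, so that the vertices of each aligned dyadic square are consecutive. A set of $j$ consecutive grid vertices is a disjoint union of such squares, with at most six of each side length, and these lengths are at most $\sqrt j$. So it is left by at most $48\sqrt j$ edges.

Represent the vertices $v$ of $J$, in order, by consecutive half-open subintervals of $[0,a)$ of length $f(v)$. Identify grid vertex $i$ with the vertex whose subinterval contains $i\lambda^2$. This is injective since $f\le1$. An interval of weight $x$ contains at most $1+x/\lambda^2$ grid vertices, so it is left by at most $48(1+\sqrt x/\lambda)$ edges of $F$. Finally, one of $S$ and $\overline S$ has weight at most $|\partial_JS|^2$, and it is the union of at most two intervals.
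\end{proof}

\subsection{Cuts and flows}

We use four known results.

\begin{proposition}[\cite{Racke,HHR}]\label{pr_racke}
Given a connected graph $G$, one can compute in polynomial time a rooted tree $T$ with leaf set $V(G)$ and the following property. Give each edge $e$ of $T$ the capacity $c(e)=|\partial_GS|$, where $S$ is the set of leaves below $e$. Then all demands between leaves that can be routed in $T$ within the capacities can be routed fractionally in $G$ with congestion $O(L^3)$.
\end{proposition}

\begin{proposition}[\cite{PRS}]\label{pr_prs}
Let $h$ and $\ell$ be positive integers. Every graph with $N\le n$ vertices has a $K_h$-model whose branch sets have radius $O(\ell L)$, or a set of $O(N/\ell+\ell h^2L)$ vertices whose removal leaves components with at most $2N/3$ vertices.
\end{proposition}

In the first case, each branch set can be reduced to a union of $h-1$ paths, hence to $O(h\ell L)$ vertices. The next statement is the theorem on confluent flows, for unit demands.

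\begin{proposition}[\cite{CKLRSV}]\label{pr_confluent}
Let $J$ be a multigraph and $R\subsetneq V(J)$. Suppose that the vertices of $R$ can simultaneously send one unit of flow each to $\overline R$, so that no vertex of $J$ carries more than $x$ units. Then $V(J)$ has a partition into connected sets, each with exactly one vertex in $\overline R$ and at most $x(1+\ln n)$ vertices in $R$.
\end{proposition}

\begin{proposition}[\cite{LR,KS}]\label{pr_flow}
Let $J$ be a multigraph with at most $n$ edges and let $0<\varphi\le1$. Let $w$ be a positive function on $V(J)$ with $w(v)\ge\varphi\deg(v)$ for all $v$, and $|\partial A|\ge\min\{w(A),w(\overline A)\}$ for all $A$. Then one can send $w(u)w(v)/w(V(J))$ units from $u$ to $v$, simultaneously for all $u$ and $v$, with congestion $O(L)$ and along paths of length $O(L/\varphi^2)$.
\end{proposition}

Here the congestion bound is the theorem of Leighton and Rao on product demands~\cite{LR}. As $J$ has conductance at least $\varphi$, its lazy random walk mixes in $O(L/\varphi^2)$ steps~\cite{SJ}. So its flow number, in the sense of Kolman and Scheideler, is $O(L/\varphi^2)$. Their shortening lemma~\cite{KS} then gives the length bound while at most doubling the congestion.

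We add three lemmas whose proofs follow standard patterns. Let $\varphi\ge0$. For $U\subseteq V(J)$ and $v\in U$, let $\out_U(v)$ be the number of edges of $\partial U$ at $v$, and set
$$w_U(v)=\varphi\deg_J(v)+\out_U(v)/(4L).$$
We say that $U$ is \emph{$\varphi$-linked} if $e(A,U\setminus A)\ge\min\{w_U(A),w_U(U\setminus A)\}$ for every $A\subseteq U$.

\begin{lemma}\label{lem_split}
Every $W\subseteq V(J)$ has a partition into $\varphi$-linked sets with at most $2L\varphi\sum_{v\in W}\deg(v)+|\partial W|/2$ edges between different parts.
\end{lemma}
\begin{proof}
Start from $\{W\}$. While some part $U$ has a violating bipartition, split it, and charge $w_U(v)$ to each vertex $v$ of the side with fewer vertices. The charges pay for the edges that are cut. A vertex is charged at most $L$ times, and its weight never decreases. So the final number $x$ of edges between parts satisfies $x\le L\varphi\sum_{v\in W}\deg(v)+(|\partial W|+2x)/4$.
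\end{proof}

\begin{lemma}\label{lem_sample}
There is an integer $c_0\ge1$ with the following property. Let $J$ be a multigraph with at least two vertices, positive edge weights, and a symmetric and reflexive \emph{conflict} relation on its edges. Suppose that the edges in conflict with any one edge have total weight at most $D$, and that every cut has weight at least $c_0DL$. Then there is a set $I$ of edges, no two of them in conflict, such that every cut of weight $s$ contains at least $s/(64D)$ edges of $I$.
\end{lemma}
\begin{proof}
Let $W$ be the total weight. Draw $N=\lfloor W/(8D)\rfloor\ge W/(16D)$ edges independently, with probabilities proportional to the weights. Put a drawn edge in $I$ if it conflicts with no edge drawn before it.

Fix a cut of weight $s$. Let $Y_i\in[0,D]$ be the weight of its edges that conflict with the $i$-th draw. The $Y_i$ are independent, and their sum has mean at most $NsD/W\le s/8$. By Chernoff's bound, the sum exceeds $s/2$ with probability $e^{-\Omega(s/D)}$. As long as $Y_1+\dots+Y_{i-1}\le s/2$, the $i$-th draw lies in the cut and enters $I$ with conditional probability at least $s/(2W)$. As $Ns/(2W)\ge s/(32D)$, comparison with a binomial variable shows that the cut receives fewer than $s/(64D)$ edges with probability at most $2e^{-\Omega(s/D)}$.

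For each integer $k\ge1$, at most $n^{2k}$ cuts weigh at most $k$ times the minimum~\cite{KargerStein}. So the sum of the failure probabilities is less than one when $c_0$ is large.
\end{proof}

\begin{lemma}\label{lem_round}
Let $Q_1,\dots,Q_k$ be random paths of length at most $\ell$ in a multigraph $J$, and let $p_i(e)=\Pr[e\in Q_i]$. Let $\mathcal E$ be a family of edge sets and let $s>\ln(k+|\mathcal E|)$. Suppose that $p_i(e)\le1/(4s\ell)$ and $\sum_ip_i(e)\le\theta\le1/(16\ell)$ for all $i$ and $e$. Then one can choose a path in the support of each $Q_i$ so that the chosen paths are edge-disjoint and use at most $4\theta|E|+s\ell$ edges of each $E\in\mathcal E$.
\end{lemma}
\begin{proof}
Choose $P_1,\dots,P_k$ in turn. If $Q_i$ avoids the edges of the earlier paths with probability at least $1/2$, draw $P_i$ from $Q_i$ conditioned on this event. Otherwise the step \emph{fails} and $P_i$ is empty.

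Let $y:E(J)\to[0,\eta]$ and $Y=\sum_iy(P_i)$. Each term lies in $[0,\ell\eta]$ and, given the earlier steps, has mean at most $2\sum_ep_i(e)y(e)$. As $e^x\le1+2x$ on $[0,1]$, the mean of $\exp(Y/(\ell\eta))$ is at most $\exp(4\theta y(E(J))/(\ell\eta))$. By Markov's inequality,
$$Y\le4\theta\, y(E(J))+s\ell\eta$$
except with probability at most $e^{-s}$. So, in some outcome, this holds for the indicator functions of all sets in $\mathcal E$ with $\eta=1$, and for $p_1,\dots,p_k$ with $\eta=1/(4s\ell)$. For $y=p_i$ it gives $Y\le1/2$, so step $i$ does not fail.
\end{proof}

\section{An approximate min-max theorem for $\nu$}

We can now state the main result. It ties the spectral invariant to a decomposition and to an obstruction, in the way the theorem of~\cite{MPT} does for $\la$.

\begin{theorem}\label{th_main}
There is a constant $c$ such that the following holds for every connected graph $G$ with $n\ge4$ vertices and maximum degree $\Delta$:
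\begin{enumerate}
\item $\binom{\nu(G)+1}{2}\le\ta(G)\le(\Delta\Lambda)^c\cdot\nu(G)^2$;
\item $\sbn(G)^2/(cL^2)\le\ta(G)\le(\Delta L)^c\cdot\sbn(G)^2$;
\item a tree-decomposition of $G$ of area at most $(\Delta L)^c\cdot\ta(G)$ can be computed in polynomial time.
\end{enumerate}
In particular, if $\Delta=n^{o(1)}$, then $\nu(G)$, $\sqrt{\ta(G)}$ and $\sbn(G)$ agree up to a factor $n^{o(1)}$, and can be approximated within such a factor in polynomial time.
\end{theorem}

The two lower bounds on $\ta(G)$ are Lemmas~\ref{lem_nu_upper} and~\ref{lem_sb_upper}. Lemma~\ref{lem_dual} computes a decomposition together with a spread weight whose total $a$ is comparable to its area. Lemma~\ref{lem_sb_lower} turns this weight into a small bramble, which completes items 2 and 3. It then remains to show that $\nu(G)$ is at least about $\sqrt a$. For this, Lemmas~\ref{lem_local}, \ref{lem_line} and~\ref{lem_clique} produce in turn a locally expanding multigraph $\Gamma$, a highly edge-connected multigraph $H$ and a large integer $\sigma$, such that
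$$\nu(G)\ \ge\ \nu(\Gamma)\ \ge\ \nu(\lin(H))\ \ge\ \nu(K_\sigma).$$
The first inequality uses linear algebra. The other two are minor relations.

\subsection{Small torsos bound $\nu$ and the small brambles}

The two lemmas of this subsection need no assumption on the degrees. They localize to one torso the usual dimension count for $\nu$ and the sampling argument of~\cite{GM}.

\begin{lemma}\label{lem_nu_upper}
Every graph $G$ satisfies $\binom{\nu(G)+1}{2}\le\ta(G)$.
\end{lemma}
\begin{proof}
Let $M$ be a witness with a kernel of dimension $\nu=\nu(G)$, and let $(T,\chi)$ be a tree-decomposition. For an edge of $T$ with adhesion set $S$, call a side $W$ \emph{live} if some non-zero vector of $\ker M$ is supported in $W\setminus S$. If both sides were live, with vectors $y$ and $z$, then $yz^\top+zy^\top$ would violate (\textsf{W2}). Orient every edge of $T$ away from a side that is not live, and let $t$ be a sink.

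Consider an edge at $t$, with adhesion set $S$ and far side $W$. Let $y\in\ker M$ vanish on $S$, and write $y=y'+y''$ with $y'$ supported in $W\setminus S$ and $y''$ in $\overline W$. Then $0=y^\top My=y'^\top My'+y''^\top My''$. As $M$ is positive semidefinite, $y'\in\ker M$, and so $y'=0$. Let $U$ be a matrix whose columns are a basis of $\ker M$, and let $u_v\in\mathbb R^\nu$ be its rows. We have shown that $u_v\in\mathrm{span}\{u_s\mid s\in S\}$ for every $v\in W$.

Suppose that the torso of $t$ has fewer than $\binom{\nu+1}{2}$ vertices and edges. Then some non-zero symmetric matrix $Q$ satisfies $u_v^\top Qu_{v'}=0$ whenever $v$ and $v'$ are equal or adjacent vertices of the torso. Since adhesion sets are cliques of the torso, the same equality holds whenever $v$ and $v'$ lie in a common far side. Hence $UQU^\top$ violates (\textsf{W2}).
\end{proof}

\begin{lemma}\label{lem_sb_upper}
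Every graph $G$ on $n$ vertices satisfies $\sbn(G)=O(L\sqrt{\ta(G)})$.
\end{lemma}
\begin{proof}
Consider a bramble with at most $n$ elements and a tree-decomposition of area $s=\ta(G)$. By the Helly property of subtrees, some bag $\chi(t)$ meets every element. The intersections of the elements with $\chi(t)$ pairwise touch in the torso of $t$, because two elements that touch in a far side both meet its adhesion set.

Give each vertex of the torso the weight one plus its degree. The total weight is at most $2s$. If some intersection weighs at most $\sqrt s$, then its closed neighborhood in the torso has at most $\sqrt s$ vertices and meets every element. Otherwise, $O(L\sqrt s)$ vertices drawn according to the weights meet every element with positive probability.
\end{proof}

\subsection{Spread weights certify large tree-area}

From now on, $G$ is a connected graph with $n$ vertices and maximum degree $\Delta$. We obtain a decomposition and a spread weight at the same time, by squaring the capacities in R\"acke's tree.

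\begin{lemma}\label{lem_dual}
One can compute in polynomial time a tree-decomposition of $G$ of area $O(\Delta^3L^6a)$, where $a$ is the total of some spread weight of $G$.
\end{lemma}
\begin{proof}
Let $T$ be given by Proposition~\ref{pr_racke}. For a node $t$, let $c_t$ be the capacity of the edge to its parent, with $c_t=0$ at the root. Define, from the leaves up,
$$Q(t)=\begin{cases}1&\text{if $t$ is a leaf,}\\ \sum_{t'\text{ child of }t}q(t')&\text{otherwise,}\end{cases}\qquad\qquad q(t)=\min\{Q(t),c_t^2\}.$$
Let $t^*$ maximize $Q$, and put $Q^*=Q(t^*)$.

Contract the edge above every inner node $t$ with $Q(t)<c_t^2$, and call the resulting tree $T'$. For an inner node $t$ of $T'$, the value $Q(t)$ is the sum of $q(t')$ over its children $t'$ in $T'$. An inner child has $q(t')=c_{t'}^2$, and a leaf child has $q(t')=1\ge c_{t'}^2/\Delta^2$. Also $c_t^2\le Q(t)$. So, at every node of $T'$, the squared capacities of the incident edges sum to $O(\Delta^2Q^*)$.

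For each edge $uv$ of $G$, put $u$ and $v$ in all bags on the path of $T'$ between the leaves $u$ and $v$. This is a tree-decomposition. The adhesion set of an edge $e$ has at most $2c(e)$ vertices, and each bag is the union of its adhesion sets. Hence the area is $O(\Delta^3Q^*)$.

Now send $Q^*$ units down the tree $T$ from $t^*$, so that every proper descendant $t$ receives at most $q(t)$. This is possible since $q\le Q$. Let $f_0(v)\le1$ be the amount that reaches the leaf $v$. For every edge $e$ of $T$, the leaves that $e$ separates from $t^*$ have $f_0$-weight at most $c(e)^2$.

Let $A\subseteq V(G)$. By Proposition~\ref{pr_racke}, a flow in $T$ from $A$ to $\overline A$ has value at most $\beta|\partial_GA|$, where $1\le\beta=O(L^3)$. So some edge set of $T$ of capacity at most $\beta|\partial_GA|$ separates $A$ from $\overline A$. It separates one of these two sets from $t^*$, and that set has $f_0$-weight at most $\beta^2|\partial_GA|^2$. Thus $f_0/\beta^2$ is a spread weight, of total $a=Q^*/\beta^2$.
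\end{proof}

\begin{lemma}\label{lem_sb_lower}
If $G$ has a spread weight of total $a$, then $\sbn(G)=\Omega\big(\sqrt a/(\Delta L^3)\big)$.
\end{lemma}
\begin{proof}
We may assume that $a\ge16$. Take the tree $T$ of Proposition~\ref{pr_racke}, and order $V(G)$ so that the leaves below each edge form an interval. Let $F$ be the $\sigma\times\sigma$ grid given by Lemma~\ref{lem_grid} for $\lambda=1$. When the edges of $F$ are routed in $T$, an edge $e$ carries at most $192\,c(e)$ units. So they can be routed in $G$ with congestion $O(L^3)$, and by randomized rounding~\cite{RT} this can be done with a single path for each edge of $F$.

Let $B_i$ be the vertex set of the paths that route row $i$ and column $i$ of $F$. The sets $B_1,\dots,B_\sigma$ are connected and pairwise intersect, and every vertex lies in $O(\Delta L^3)$ of them. As $\sqrt a/2\le\sigma\le n$, the lemma follows.
\end{proof}

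\subsection{Cliques derived from linked sets}

This subsection contains the linear algebra of the proof. We first show that vertices with pairwise well connected neighborhoods can simulate a clique. The path systems for different pairs may overlap arbitrarily.

\begin{lemma}\label{lem_algebra}
Let $\{z_1,\dots,z_k\}$ be a clique of a graph $G_1$. Let $G_2$ be obtained from $G_1$ by deleting the edges of this clique, adding a disjoint graph with vertex set $B$, and joining each $z_i$ to a set $N_i\subseteq B$. If $G_2[B]$ contains $2k$ disjoint paths from $N_i$ to $N_j$ for all $i\neq j$, then $\nu(G_1)\le\nu(G_2)$.
\end{lemma}
\begin{proof}
We first find a positive definite matrix $A$, satisfying (\textsf{W1}) for $G_2[B]$, such that the submatrix $A^{-1}[N_i,N_j]$ has rank at least $2k$ for all $i\neq j$. Fix $i$, $j$ and the $2k$ paths. Take a positive definite matrix whose non-zero off-diagonal entries are exactly the edges of these paths. Its inverse has one diagonal block for each path, and the entry indexed by the two ends of a path is non-zero. So the minor of $A^{-1}$ indexed by the first and last vertices of the paths is a non-zero rational function of the entries allowed by $G_2[B]$. A generic $A$ close to the identity therefore works for all pairs.

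Let $M$ be a witness for $G_1$. We choose vectors $p_1,\dots,p_k\in\mathbb R^B$ in turn, and write $q_j=A^{-1}p_j$, so that:
\begin{enumerate}
\item[(a)] $p_j$ has support $N_j$, and $p_j^\top q_l=-M_{z_jz_l}$ for every $l<j$;
\item[(b)] for every $i>j$ and $v\in N_i$, the restrictions to $N_i$ of $q_1,\dots,q_j$ and of the unit vector $\mathbf e_v$ are linearly independent.
\end{enumerate}
Condition (b) is trivial for $j=0$. Suppose that it holds for $j-1$. Then the equations in (a) define a non-empty affine subspace $\mathcal A$ of $\mathbb R^{N_j}$, of codimension $j-1$, on which no coordinate is constant. For $i>j$, the image of $\mathcal A$ under $p\mapsto(A^{-1}p)|_{N_i}$ has dimension at least $2k-(j-1)>j$. So it is not contained in the span of the restrictions of $q_1,\dots,q_{j-1}$ and $\mathbf e_v$. Hence (a) and (b) exclude only finitely many proper affine subspaces of $\mathcal A$, and $p_j$ can be chosen.

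Let $V_1=V(G_1)$. Let $P$ be the $B\times V_1$ matrix whose column $z_j$ is $p_j$ and whose other columns are zero. By (a), the matrix
$$M'=\begin{pmatrix}M+P^\top A^{-1}P&P^\top\\P&A\end{pmatrix}$$
satisfies (\textsf{W1}) for $G_2$. Its quadratic form at $(x,y)$ is $x^\top Mx+(y+A^{-1}Px)^\top A(y+A^{-1}Px)$. So $M'$ is positive semidefinite, and $\ker M'=\{(x,-A^{-1}Px)\mid x\in\ker M\}$.

It remains to check (\textsf{W2}). Let $X$ be symmetric, with $M'X=0$, and zero on the diagonal and on the edges of $G_2$. Its columns lie in $\ker M'$. So, for all $i$ and all $v\in N_i$,
$$0=X_{vz_i}=-\sum_{l=1}^k q_l(v)\,X_{z_lz_i}.$$
We claim that $X_{z_lz_i}=0$ for all $l$, by downward induction on $i$. The term $l=i$ is zero, and the terms $l>i$ are zero by symmetry and induction. The remaining coefficients are zero because $q_1,\dots,q_{i-1}$ are independent on $N_i$, by (b). Thus $X[V_1,V_1]$ vanishes on the diagonal and on all edges of $G_1$, and $M\cdot X[V_1,V_1]=0$. As $M$ is a witness, $X[V_1,V_1]=0$. The description of $\ker M'$ now gives $X[B,V_1]=0$, and then $X[B,B]=0$.
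\end{proof}

Next we find this structure in a linked set, with prescribed roots.

\begin{lemma}\label{lem_switch}
Let $C$ be a $0$-linked set of $G$, and let $Z=\{z_1,\dots,z_k\}\subseteq C$ with $1\le k\le r$. Suppose that the vertices of $Z$ lie in $k$ disjoint connected subsets of $C$, one in each, and that each of these subsets is incident with at least $64\Delta Lr^2$ edges of $\partial_GC$. Let $G'$ be a graph with $G'[C]=G[C]$, in which no vertex of $C\setminus Z$ has a neighbor outside $C$. Then deleting $C\setminus Z$ from $G'$ and turning $Z$ into a clique does not increase $\nu$.
\end{lemma}
\begin{proof}
We work in $G[C]$. For $A\subseteq C$, let $p(A)$ be the number of edges of $\partial_GC$ with an end in $A$. Put $x=16\Delta Lr^2$, so that $p(C)\ge4x$.

Let $Y\subseteq C$ with $|Y|\le4r^2$. Since $C$ is $0$-linked, every union $A$ of components of $G[C]-Y$ satisfies $p(A)\le x$ or $p(C\setminus A)\le x$. Also $p(Y)\le x$. If all components had $p\le x$, some union of them would have $x<p\le2x$, which is impossible. So there is a unique component, denoted $\bg(Y)$, with $p(C\setminus\bg(Y))\le x$. Any two sets of the form $\bg(\cdot)$ intersect. It follows that
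\begin{equation}\label{eq_big}
\bg(S)\cap Y=\emptyset\quad\text{implies}\quad\bg(S)\subseteq\bg(Y).
\end{equation}
We say that $S$ \emph{guards} $Y$ if $\bg(S)\cap Y=\emptyset$, and that $Y$ is \emph{free} if no set smaller than $Y$ guards it. The set $Z$ is free. Indeed, a set $S$ with $|S|<k$ misses one of the $k$ given connected sets, and that set lies in $\bg(S)$ because it has $p>x$.

A \emph{system} consists of disjoint connected sets $X_1,\dots,X_k$ with $z_i\in X_i$, and subsets $Y_i\subseteq X_i$ with $1\le|Y_i|\le2r$, such that $Y=\bigcup_iY_i$ is free and $\bg(Y)$ is disjoint from all $X_i$. Taking $X_i=Y_i=\{z_i\}$ gives a system. Choose a system for which $B=\bg(Y)$ is smallest.

\begin{claim}\label{cl_push}
No set $Y'$ with $|Y'|\le|Y|$ has $\bg(Y')\subsetneq B$.
\end{claim}
\noindent\textit{Proof of Claim~\ref{cl_push}:} Suppose that $Y'$ is such a set. We may assume that $Y'$ is the neighborhood of $\bg(Y')$, so that $Y'\subseteq Y\cup B$. As $Y'$ guards $Y$, we have $|Y'|=|Y|$. By~\eqref{eq_big}, every set that guards $Y'$ also guards $Y$, so $Y'$ is free.

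Let $|S|<|Y|$. Then $\bg(S)$ meets both $Y$ and $\bg(Y')$. A shortest path between these two sets inside $\bg(S)$ lies in $Y\cup B$ and meets $Y'$. So $S$ does not separate $Y$ from $Y'$ in $G[Y\cup B]$. By Menger's theorem, this graph contains $|Y|$ disjoint paths from $Y$ to $Y'$. Each meets $Y$ only in its first vertex and $Y'$ only in its last vertex, and so avoids $\bg(Y')$. Add to $X_i$ the paths that start in $Y_i$, and replace $Y_i$ by their last vertices. The resulting system contradicts the choice of $B$.\hfill$\diamond$

\medskip
Suppose that $|Y_i|<2r$ for some $i$. As $Y$ is free, each of its vertices has a neighbor in $B$. Let $u\in B$ be adjacent to $Y_i$. By~\eqref{eq_big} and Claim~\ref{cl_push}, the set $Y\cup\{u\}$ is free. Adding $u$ to $X_i$ and to $Y_i$ then contradicts the choice of $B$. So $|Y_i|=2r$ for all $i$.

Let $N_i$ be the set of neighbors of $Y_i$ in $B$. Suppose that a set $S\subseteq B$ with $|S|<2r$ separates $N_i$ from $N_j$ in $G[B]$. The connected set $\bg(Y\cup S)\subseteq B\setminus S$ then misses one of them, say $N_i$. Its neighborhood lies in $(Y\setminus Y_i)\cup S$. This set is smaller than $Y$ and guards $Y$, a contradiction. Hence $G[B]$ contains $2r\ge2k$ disjoint paths between any two of the sets $N_i$.

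In $G'$, contract each $X_i$ to $z_i$, delete the edges among the $z_i$, and delete the vertices of $C$ outside $B\cup\bigcup_iX_i$. This minor of $G'$ is a graph $G_2$ as in Lemma~\ref{lem_algebra}, and the corresponding graph $G_1$ is the one in the statement.
\end{proof}

\subsection{Local expansion derived from spread weights}

We now apply Lemma~\ref{lem_switch} throughout $G$. The point of the next lemma is that $d$ does not depend on $r$.

\begin{lemma}\label{lem_local}
There are a constant $c_1$ and an integer $d=\Theta(\Delta L)$, $d\ge \Delta L$, with the following property. Let $r\ge d$ be an integer, and let $G$ have a spread weight $f$ of total $a\ge r^{c_1}$. Then there is a multigraph $\Gamma$, with at most $n$ vertices and maximum degree at most $d$, such that:
\begin{enumerate}
\item[\emph{(\textsf{E1})}] $\nu(\Gamma)\le\nu(G)$;
\item[\emph{(\textsf{E2})}] $|\partial_\Gamma A|\ge\min\{|A|,|\overline A|,r\}/d$ for every $A\subseteq V(\Gamma)$;
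\item[\emph{(\textsf{E3})}] $\Gamma$ has a spread weight of total at least $a/r^{c_1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d$ be a sufficiently large constant multiple of $\Delta L$, and set
$$D_0=64\Delta Lr^2,\qquad D=2\Delta D_0,\qquad g=16c_0DL,\qquad b=rD_0.$$
Then $D_0\le g\le b=r^{O(1)}$. We take $c_1$ large enough that $a>6b^4$.

\medskip\noindent\emph{Parts.}
Consider the partitions of $V(G)$ into $0$-linked sets $C$ with $|\partial C|\le b$ and $f(C)\le b^2$. The partition into singletons is one of them. Choose one that minimizes $\sum_C|\partial C|$. No part equals $V(G)$, and $G$ is connected, so each component of a part $C$ is incident with $\partial C$. Being $0$-linked, the parts are therefore connected. For a union $W$ of parts, let $\vol(W)$ be the sum of $|\partial C|$ over these parts. We claim that
\begin{equation}\label{eq_vol}
|\partial W|\le b/2\quad\text{implies}\quad\min\{\vol(W),\vol(\overline W)\}\le2|\partial W|.
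\end{equation}
Indeed, one of the two sets, say $W$, has $f(W)\le b^2$. Lemma~\ref{lem_split} with $\varphi=0$ divides $W$ into $0$-linked sets whose boundaries have total size at most $2|\partial W|\le b$. These sets may replace the parts inside $W$, so minimality gives $\vol(W)\le2|\partial W|$.

\medskip\noindent\emph{Regions.}
A part $C$ is \emph{large} if $|\partial C|\ge g$. From the other parts, form a maximal family of disjoint connected unions with volume in $[g,2g)$, called \emph{hubs}. Large parts and hubs are the \emph{heavy regions}. The components of the rest of $G$ are the \emph{light regions}. By maximality, each light region has volume less than $g$.

Every region has at most $2b$ boundary edges and $f$-weight at most $2b^3$. So a heavy region, together with all light regions adjacent to it, has weight at most $6b^4<a$. As $G$ is connected, there are at least two heavy regions, and every light region is adjacent to a heavy one.

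\medskip\noindent\emph{Links.}
We define a weighted multigraph on the heavy regions, whose edges we call \emph{links}. An edge of $G$ between two heavy regions is a link of weight $1$. For a light region $X$, a pair of edges of $\partial X$ that lead to two different heavy regions is a link of weight $1/|\partial X|$. The links containing a given edge of $G$ have total weight at most $1$.

Consider a bipartition of the heavy regions, and let $\omega$ be the weight of the links that cross it. A light region with $x$ edges to one class and $y$ edges to the other contributes $xy/(x+y)\ge\min\{x,y\}/2$ to $\omega$. Add each light region to a class that receives at least half of its edges. This extends the bipartition to a bipartition $(W,\overline W)$ of $V(G)$ with
\begin{equation}\label{eq_link}
|\partial W|\le2\omega .
\end{equation}
If both classes are non-empty, then $W$ and $\overline W$ have volume at least $g$, and~\eqref{eq_vol} gives $|\partial W|\ge g/2$. Hence $\omega\ge g/4=c_0\cdot4D\cdot L$.

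\medskip\noindent\emph{Sampling.}
Partition each large part $C$ into connected \emph{cells}, each incident with between $D_0$ and $D$ edges of $\partial C$. To do so, repeatedly cut off from a rooted spanning tree a minimal subtree incident with at least $D_0$ such edges, and add the final remainder to the last cell. There are at most $b/D_0=r$ cells. Divide $\partial C$ into \emph{bundles}, one for each cell. For every other region $X$, divide $\partial X$ arbitrarily into at most $2g/D=O(L)$ bundles of size at most $D$.

Two links \emph{conflict} if some bundle contains an edge of each. A link meets at most four bundles, so the links in conflict with it have weight at most $4D$. By Lemma~\ref{lem_sample}, there is a conflict-free set $I$ of links such that
\begin{equation}\label{eq_I}
\text{every bipartition of the heavy regions is crossed by at least $\omega/(256D)$ links of $I$.}
\end{equation}

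\noindent\emph{The multigraph $\Gamma$.}
Delete the edges between regions that belong to no link of $I$. Contract each hub and each light region, and delete the light vertices that are now isolated. For a large part $C$, let $Z_C$ be the set of its vertices that still have an edge leaving $C$. This set is non-empty by~\eqref{eq_I}. Its vertices lie in distinct cells, and each is an end of exactly one link of $I$.

By Lemma~\ref{lem_switch}, we can replace the large parts $C$, one after the other, by cliques on the sets $Z_C$ without increasing $\nu$. From each clique we keep only a spanning expander, that is, a graph of degree $O(1)$ in which every set of at most half of the vertices, say of size $j$, is left by $\Omega(j)$ edges. The result is $\Gamma$. It satisfies (\textsf{E1}), and its maximum degree is $O(L)$. The links of $I$ are edge-disjoint paths of length one or two in $\Gamma$.

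\medskip\noindent\emph{Proof of }(\textsf{E2}).
Let $k=|\partial_\Gamma A|\le r/d$. We show that $A$ or $\overline A$ has at most $dk$ vertices. Assign each heavy region to one of $A$ and $\overline A$ that contains at least half of its vertices in $\Gamma$. By expansion, only $O(k)$ vertices of the sets $Z_C$ lie on the side opposite to their region. A link of $I$ that crosses this bipartition ends at such a vertex or contains an edge of $\partial_\Gamma A$. So there are $O(k)$ such links.

By~\eqref{eq_I} and~\eqref{eq_link}, the corresponding set $W$ has $|\partial W|=O(Dk)$, which is at most $b/2$ by the choice of $d$. By~\eqref{eq_vol}, the heavy regions assigned to one side, say to $A$, have total volume $O(Dk)$. A heavy region $X$ yields at most $\vol(X)/D_0$ vertices of $\Gamma$. So $A$ contains $O(\Delta k)$ vertices that come from heavy regions. Every light vertex of $A$ is adjacent to one of these or is incident with $\partial_\Gamma A$. Hence $|A|=O(\Delta Lk)$, which is at most $dk$.

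\medskip\noindent\emph{Proof of }(\textsf{E3}).
Let $\pi$ map each heavy region to one of its vertices in $\Gamma$, and each light region to the image of an adjacent heavy region. Every fiber of $\pi$ has $f$-weight at most $6b^4$. Let $A\subseteq V(\Gamma)$ and $k=|\partial_\Gamma A|$, and divide the heavy regions according to whether their images lie in $A$. At most $k$ of the sets $Z_C$ meet both $A$ and $\overline A$. So at most $k+rk$ links of $I$ cross this bipartition, and $\omega=O(Drk)$ by~\eqref{eq_I}.

An edge of $\partial_G\pi^{-1}(A)$ is a crossing link, or it is incident with a light region that has neighbors in both classes. Such a region has fewer than $g$ boundary edges and contributes at least $1/2$ to $\omega$. So $|\partial_G\pi^{-1}(A)|\le2g\omega\le r^{O(1)}k$, and Observation~\ref{obs_push} applies with $\rho=r^{O(1)}$.
\end{proof}

\subsection{Highly connected line graphs derived from local expansion}

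A locally expanding graph can be partitioned into small clique models. Each model will become one vertex of $H$.

\begin{lemma}\label{lem_line}
There is a constant $c_2$ with the following property. Let $\lambda\ge1$ be an integer, and let $G$ have a spread weight of total $a\ge(\lambda\Delta L)^{c_2}$. Then there is a $\lambda$-edge-connected multigraph $H$ with at most $n$ edges such that $\nu(\lin(H))\le\nu(G)$ and $H$ has a spread weight of total at least $a/(\lambda\Delta L)^{c_2}$.
\end{lemma}
\begin{proof}
Let $d$ be as in Lemma~\ref{lem_local}. Put $h=\lambda d^{\,c'}$ for a large integer constant $c'$. The exponents in the terms $d^{O(1)}$ below do not depend on $c'$. Let $\Gamma$ be given by Lemma~\ref{lem_local} for $r=h^3$. A spread weight is at most $1$ on each vertex, so (\textsf{E3}) gives $|V(\Gamma)|\ge2r$ when $c_2$ is large.

Let $\ell$ be a sufficiently large constant multiple of $d^2L$. Choose a maximal family of disjoint $K_h$-models in $\Gamma$ whose branch sets obey the size bound $O(h\ell L)$ stated after Proposition~\ref{pr_prs}. Let $R$ be the set of the remaining vertices. We claim that
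\begin{equation}\label{eq_R}
|\partial_\Gamma W|\ge|W|/(2d)\quad\text{for every }W\subseteq R.
\end{equation}
By maximality and Proposition~\ref{pr_prs}, every subgraph of $\Gamma[W]$ with $N>\ell^2h^2L$ vertices has a balanced separator of size $O(N/\ell)$. Apply this recursively. The recursion has depth $O(L)$, so it removes a set $S$ of size $O(L|W|/\ell)$, which is at most $|W|/(4d^2)$. Each component $P$ of $\Gamma[W\setminus S]$ has at most $\ell^2h^2L\le r$ vertices, so $|\partial P|\ge|P|/d$ by (\textsf{E2}). Summing over the components gives $|\partial W|+d|S|\ge(|W|-|S|)/d$, and~\eqref{eq_R} follows.

By~\eqref{eq_R}, $R\neq V(\Gamma)$. By the max-flow min-cut theorem, the vertices of $R$ can send one unit each to $\overline R$ with congestion $2d$. Each vertex then carries $O(d^2)$ units. Using Proposition~\ref{pr_confluent}, we extend the branch sets so that they cover $V(\Gamma)$ and have at most $hd^{O(1)}$ vertices each. Each extended model has at most $r$ vertices. It has at least $h(h-1)/d$ vertices, since it contains $\binom h2$ edges.

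Contract each extended model to a vertex, and call the result $J$. It has at least two vertices and, by (\textsf{E2}), each of its cuts has at least $h(h-1)/d^2$ edges. Say that two edges of $J$ conflict if they have ends in a common branch set. Each edge conflicts with at most $D=hd^{O(1)}$ edges. When $c'$ is large, $h(h-1)/d^2\ge\max\{c_0DL,64D\lambda\}$. So Lemma~\ref{lem_sample}, with unit weights, gives a conflict-free spanning subgraph $H$ of $J$ that keeps at least a fraction $1/(64D)$ of every cut. In particular, $H$ is $\lambda$-edge-connected.

Associate with each edge of $H$ the union of the two branch sets that it joins. These sets are connected and disjoint, so $H$ has at most $n$ edges. If two edges of $H$ share an end, then their sets contain two branch sets of the same $K_h$-model, and are therefore adjacent. Thus $\lin(H)$ is a minor of $\Gamma$, and $\nu(\lin(H))\le\nu(G)$ by (\textsf{E1}). Finally, the contraction map from $V(\Gamma)$ to $V(H)$ satisfies the hypotheses of Observation~\ref{obs_push} with $\rho=\max\{r,64D\}$.
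\end{proof}

\subsection{Clique minors derived from high edge-connectivity}

It remains to route the grid of Lemma~\ref{lem_grid} in $H$ by edge-disjoint paths. We do this from the top of a hierarchy of contractions, losing a factor $O(L^2)$ at each level.

\begin{lemma}\label{lem_clique}
There is an integer $\lambda=\Lambda^{O(1)}$, depending only on $n$, with the following property. If $H$ is a $\lambda$-edge-connected multigraph with at most $n$ edges and a spread weight of total $a\ge16\lambda^2$, then $\lin(H)$ has a $K_\sigma$ minor with $\sigma\ge\sqrt a/(2\lambda)$.
\end{lemma}
\begin{proof}
\emph{The hierarchy.} Put $\varphi=1/(4L\Lambda)$, $m=1+\lfloor L/\log\Lambda\rfloor$ and $H_0=H$. For $0\le j<m$, partition $V(H_j)$ into $\varphi$-linked \emph{clusters} by Lemma~\ref{lem_split}, and contract them to obtain $H_{j+1}$. Then $|E(H_{j+1})|\le|E(H_j)|/\Lambda$. So $H_m$ has no edge, and it is a single vertex.

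An edge of $H$ has \emph{level} $j$ if it is an edge of $H_j$ inside a cluster. For a vertex $v$ of $H_j$ in a cluster $U$, let $E_v$ be the set of edges at $v$ that leave $U$. These edges have levels greater than $j$, and $w_U(v)=\varphi\deg(v)+|E_v|/(4L)$. If $H_j$ has more than one vertex, then $\deg(v)\ge\lambda$.

Apply Proposition~\ref{pr_flow} to $H_j[U]$ and $w_U$. For $v\in U$, let $P_v$ be the following random path: choose $z\in U$ with probability proportional to $w_U(z)$, and then a path from $v$ to $z$ in proportion to the flow. There are $\kappa=O(L)$ and $\ell=O(L/\varphi^2)$, both at least $1$ and depending only on $n$, such that $P_v$ has length at most $\ell/2$ and
\begin{equation}\label{eq_cong}
\sum_{v\in U}w_U(v)\Pr[e\in P_v]\le\kappa\quad\text{for every edge }e.
\end{equation}

\noindent\emph{The parameters.} Put $s=1+\ln(3n+mn)$ and $\theta_j=(16L\kappa)^{-j}/(16\ell)$ for $0\le j\le m$. Let $\lambda$ be the least positive integer with
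\begin{equation}\label{eq_par}
\frac{192}{\lambda}\le\varphi\theta_m,\qquad ms\ell\le\varphi\theta_m\lambda,\qquad\frac{2\kappa}{\varphi\lambda}\le\frac1{4s\ell}.
\end{equation}
Since $m=O(\sqrt{L/\log L})$, we have $(16L\kappa)^m=\Lambda^{O(1)}$, and so $\lambda=\Lambda^{O(1)}$.

Order $V(H)$ so that every vertex of every $H_j$ corresponds to an interval. Let $F$ be the $\sigma\times\sigma$ grid given by Lemma~\ref{lem_grid}. Note that $\sigma\ge2$ and that $F$ has at most $2n$ edges. The interval of a vertex $v$ of $H_j$ is left by at most $192\deg(v)/\lambda$ edges of $F$.

\medskip\noindent\emph{The routing.} For $j=m,m-1,\dots,0$, we construct edge-disjoint trails in $H_j$, one for each edge of $F$, joining the images of its ends. The trail is trivial when these images coincide. We maintain the following invariant:
\begin{quote}
for every $i\ge j$ and every set $E_v$ in the hierarchy, if $E_v$ has $x$ edges of level $i$, then the trails use at most $4\theta_ix+s\ell$ of them.
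\end{quote}
There is nothing to do as long as $H_j$ is a single vertex. Otherwise, suppose that the trails are given in $H_{j+1}$. Each visit of a trail to a vertex $U$ of $H_{j+1}$ begins at some vertex $u$ of the cluster $U$ and ends at some vertex $v$ of $U$. If $u\neq v$, we call $(u,v)$ a \emph{request}. There are at most $|E(H)|+|E(F)|\le3n$ requests.

An end of a request at $v$ comes from a used edge of $E_v$, or from an edge of $F$ that leaves the interval of $v$. By the invariant and~\eqref{eq_par}, the number of such ends is at most
$$4\theta_{j+1}|E_v|+ms\ell+\frac{192\deg(v)}{\lambda}\ \le\ 4\theta_{j+1}|E_v|+2\theta_m\varphi\deg(v)\ \le\ 16L\theta_{j+1}\,w_U(v).$$
For each request $(u,v)$, draw $P_u$ and $P_v$ with a common end $z$, and let $Q$ be a path from $u$ to $v$ in their union. Its length is at most $\ell$. By~\eqref{eq_cong} and $w_U\ge\varphi\lambda$, it contains a given edge with probability at most $2\kappa/(\varphi\lambda)\le1/(4s\ell)$. Again by~\eqref{eq_cong}, the sum of these probabilities over all requests is at most $16L\theta_{j+1}\kappa=\theta_j\le1/(16\ell)$.

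Apply Lemma~\ref{lem_round} with $\theta=\theta_j$, where $\mathcal E$ contains the set of level $j$ edges of each of the at most $mn$ sets $E_v$. We obtain edge-disjoint paths for all requests, and they use only edges of level $j$. Inserting them into the trails gives the required trails in $H_j$ and preserves the invariant.

At the end we have edge-disjoint trails in $H$. Let $B_i$ be the edge set of the trails for row $i$ and column $i$ of $F$. The sets $B_1,\dots,B_\sigma$ are non-empty and disjoint, each forms a connected subgraph of $H$, and any two of these subgraphs share a vertex. So they are the branch sets of a $K_\sigma$-model in $\lin(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
The lower bounds on $\ta(G)$ are Lemmas~\ref{lem_nu_upper} and~\ref{lem_sb_upper}. Lemma~\ref{lem_dual} computes a decomposition of area $O(\Delta^3L^6a)$, where $a$ is the total of a spread weight. By Lemma~\ref{lem_sb_lower}, this area is at most $(\Delta L)^{O(1)}\sbn(G)^2$. This proves item 2 and, with Lemma~\ref{lem_sb_upper}, item 3.

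For item 1, let $\lambda$ be as in Lemma~\ref{lem_clique} and put $a'=a/(\lambda\Delta L)^{c_2}$. If $a'\ge16\lambda^2$, then Lemmas~\ref{lem_line} and~\ref{lem_clique} give
$$\nu(G)\ \ge\ \nu(\lin(H))\ \ge\ \frac{\sqrt{a'}}{2\lambda}-1\ \ge\ \frac{\sqrt{a'}}{4\lambda}.$$
If $a'<16\lambda^2$, then $\nu(G)\ge1\ge\sqrt{a'}/(4\lambda)$ as well. Hence $a\le(\Delta\Lambda)^{O(1)}\nu(G)^2$, and $\ta(G)=O(\Delta^3L^6a)$ satisfies a bound of the same form.
\end{proof}

\section{Discussion}

We have shown that, in graphs of small degree, three quantities of different kinds agree up to a factor $n^{o(1)}$: the stable eigenvalue multiplicity $\nu$, the square root of the tree-area, and the best order of a small bramble.

The same description applies to the \emph{Gram dimension} $\gd(G)$. This is the least $r$ such that every semidefinite program that has sparsity pattern $G$ and attains its optimum has an optimal solution of rank at most $r$. It is known that $\nu(G)\le\gd(G)$, that $\binom{\gd(G)+1}{2}\le|V(G)|+|E(G)|$, that $\gd$ is minor-monotone, and that its value on a clique-sum is the maximum over the summands (see~\cite{LV}). Hence $\nu(G)\le\gd(G)\le\sqrt{2\,\ta(G)}$. By Theorem~\ref{th_main}, the best rank guarantee for a sparsity pattern of degree $n^{o(1)}$ is therefore $\sqrt{\ta(G)}$, up to a factor $n^{o(1)}$.

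A polynomial dependence on $\Delta$ is necessary in item 1 of the theorem. Add $\lceil\sqrt N\rceil$ universal vertices to a cubic expander on $N$ vertices. Adding a vertex increases $\nu$ by at most one, so the resulting graph has $\nu=O(\sqrt N)$. On the other hand, every tree-decomposition has a bag with all the new vertices and $\Omega(N)$ old ones, so the tree-area is $\Omega(N^{3/2})$. We do not know whether $\nu$ and $\sbn$ agree up to a factor $n^{o(1)}$ without any assumption on the degrees.

Finally, the factor $\Lambda$ arises only in Lemma~\ref{lem_clique}. A version of that lemma with $\lambda=L^{O(1)}$ would determine $\nu$ up to a polylogarithmic factor in bounded degree graphs.

\begin{thebibliography}{99}

\bibitem{CKLRSV} J.~Chen, R.~D. Kleinberg, L.~Lov\'asz, R.~Rajaraman, R.~Sundaram, and A.~Vetta. (Almost) tight bounds and existence theorems for single-commodity confluent flows. \emph{Journal of the ACM}, 54(4), Article 16, 2007.

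\bibitem{Chuzhoy} J.~Chuzhoy. Routing in undirected graphs with constant congestion. \emph{SIAM Journal on Computing}, 45(4):1490--1532, 2016.

\bibitem{CT} J.~Chuzhoy and Z.~Tan. Towards tight(er) bounds for the excluded grid theorem. \emph{Journal of Combinatorial Theory, Series B}, 146:219--265, 2021.

\bibitem{CdV} Y.~Colin de Verdi\`ere. Multiplicities of eigenvalues and tree-width of graphs. \emph{Journal of Combinatorial Theory, Series B}, 74(2):121--146, 1998.

\bibitem{DJGT} R.~Diestel, T.~R. Jensen, K.~Yu. Gorbunov, and C.~Thomassen. Highly connected sets and the excluded grid theorem. \emph{Journal of Combinatorial Theory, Series B}, 75:61--73, 1999.

\bibitem{GRST} G.~Goranci, H.~R\"acke, T.~Saranurak, and Z.~Tan. The expander hierarchy and its applications to dynamic graph algorithms. In \emph{Proceedings of SODA}, 2021.

\bibitem{GM} M.~Grohe and D.~Marx. On tree width, bramble size, and expansion. \emph{Journal of Combinatorial Theory, Series B}, 99(1):218--228, 2009.

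\bibitem{Haj} M.~Hajiaghayi. A polynomial-time sixth-power excluded grid theorem. arXiv:2611.16755, 2026.

\bibitem{HHR} C.~Harrelson, K.~Hildrum, and S.~Rao. A polynomial-time tree decomposition to minimize congestion. In \emph{Proceedings of SPAA}, 2003.

\bibitem{vdH} H.~van der Holst. On the ``largeur d'arborescence''. \emph{Journal of Graph Theory}, 41(1):24--52, 2002.

\bibitem{KargerStein} D.~R. Karger and C.~Stein. A new approach to the minimum cut problem. \emph{Journal of the ACM}, 43(4):601--640, 1996.

\bibitem{KM} R.~Koetter and M.~M\'edard. An algebraic approach to network coding. \emph{IEEE/ACM Transactions on Networking}, 11(5):782--795, 2003.

\bibitem{KS} P.~Kolman and C.~Scheideler. Improved bounds for the unsplittable flow problem. \emph{Journal of Algorithms}, 61(1):20--44, 2006.

\bibitem{Kotlov} A.~Kotlov. Spectral characterization of tree-width-two graphs. \emph{Combinatorica}, 20(1):147--152, 2000.

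\bibitem{LV} M.~Laurent and A.~Varvitsiotis. A new graph parameter related to bounded rank positive semidefinite matrix completions. \emph{Mathematical Programming}, 145:291--325, 2014.

\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{Journal of the ACM}, 46(6):787--832, 1999.

\bibitem{LSS} L.~Lov\'asz, M.~Saks, and A.~Schrijver. Orthogonal representations and connectivity of graphs. \emph{Linear Algebra and its Applications}, 114/115:439--454, 1989.

\bibitem{MPT} G.~Mescoff, C.~Paul, and D.~M. Thilikos. The mixed search game against an agile and visible fugitive is monotone. arXiv preprint, April 2022.

\bibitem{OT} R.~Oba and S.~Tanigawa. Super stable tensegrities and the Colin de Verdi\`ere number $\nu$. arXiv:2212.04556, 2022.

\bibitem{PRS} S.~Plotkin, S.~Rao, and W.~D. Smith. Shallow excluded minors and improved graph decompositions. In \emph{Proceedings of SODA}, 1994.

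\bibitem{Racke} H.~R\"acke. Minimizing congestion in general networks. In \emph{Proceedings of FOCS}, 2002.

\bibitem{RT} P.~Raghavan and C.~D. Thompson. Randomized rounding: a technique for provably good algorithms and algorithmic proofs. \emph{Combinatorica}, 7(4):365--374, 1987.

\bibitem{RZ} S.~Rao and S.~Zhou. Edge disjoint paths in moderately connected graphs. \emph{SIAM Journal on Computing}, 39(5):1856--1887, 2010.

\bibitem{ST} P.~D. Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{Journal of Combinatorial Theory, Series B}, 58(1):22--33, 1993.

\bibitem{SJ} A.~Sinclair and M.~Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Information and Computation}, 82(1):93--133, 1989.

\end{thebibliography}

\end{document}
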